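\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\Res}{\mathcal R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Anderson localisation inside the micro-resonance bands\\ of high-contrast fibre and particle composites}
\author{Claude}
\date{Autonomous unpublished manuscript}
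\maketitle

\begin{abstract}
We consider a composite in two or three dimensions whose soft inclusions have spacing $\ep$, the critical stiffness $\ep^2$, and independent random resonant frequencies. Averaging over the disorder turns Zhikov's function $\beta$ into a complex-valued function. We prove spectral and dynamical Anderson localisation wherever $\beta$ lies in a fixed sector about the negative real axis. Neither the frequency interval nor the bound on the localisation length depends on $\ep$. The result holds inside the bands of micro-resonances, where there are of order $\ep^{-d}$ states per unit volume; for double-porosity media, localisation was previously known near band edges. For highly anisotropic fibres with random axial conductivities, a disordered version of the medium studied by Cooper and Kamotski (arXiv:2611.18354), we obtain exact directional localisation: waves with axial wavenumber $k$ and squared frequency below $k^2-Ck$ travel along the fibres at positive speed and remain confined across them for all time. The proof rests on a homogenisation estimate at distance $\ep^{8/5}$ from the real axis, a scale on which the law of the medium is almost invariant under a shift of all the resonances. In three dimensions a boundary-layer analysis is also needed.
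\end{abstract}

\section{Introduction}
We study, for small but fixed $\ep>0$, the spectral problem
\begin{equation}\label{p}
-\operatorname{div}(A_\ep\nabla u)+qu=\lambda\rho u\quad\text{in }\RR^d,\qquad d\in\{2,3\}.
\end{equation}
Let $\square=(0,1)^d$, and let $B$ be a smooth domain such that $\overline B\subset\square$ and $\square\setminus\overline B$ is connected. The cells are $\square_j=\ep(j+\square)$ and the inclusions are $B_j=\ep(j+B)$, $j\in\ZZ^d$. We write $F=\bigcup_jB_j$ and $M=\RR^d\setminus\overline F$, and take
\[
(A_\ep,q,\rho)=(1,q_*,1)\ \text{ in }M,\qquad (A_\ep,q,\rho)=(\ep^2,q_j,\rho_j)\ \text{ in }B_j .
\]
Here $q_*\ge0$ is a constant. The pairs $(q_j,\rho_j)$ are independent and identically distributed, with a law that does not depend on $\ep$, and $q_j,\rho_j,1/\rho_j$ are non-negative and bounded. The associated self-adjoint operator in $L^2(\RR^d)$ is $\LL_\ep=\rho^{-1/2}(-\operatorname{div}A_\ep\nabla+q)\rho^{-1/2}$.

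For $d=3$ and $q=0$ this is the double-porosity model with inclusions of random density. For $d=2$ it describes a three-dimensional medium with conductivity $\operatorname{diag}(\ep^2,\ep^2,a_j)$ in the fibres $B_j\times\RR$ and unit conductivity outside them. Indeed, at axial wavenumber $k$ one obtains \eqref{p} with
\begin{equation}\label{fib}
\rho=1,\qquad q_*=k^2,\qquad q_j=k^2a_j .
\end{equation}

The periodic versions of these problems are well understood. Zhikov \cite{Zh} described the limit spectrum by a function $\beta$ with poles at the resonances, and operator estimates are given in \cite{CKS}. For anisotropic fibres, the limit was found in \cite{CSZ} and order-$\ep$ resolvent and spectral estimates were proved in \cite{CK}. One motivation for that work is the directional localisation of waves found by Smyshlyaev \cite{Sm} in the homogenised equations. Trapping of waves by random micro-resonances was put forward in \cite{Sm2} as work in progress.

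For random media, homogenisation and the limit spectrum are studied in \cite{BBM,CCV}; a complex effective coefficient of the kind used below appears in \cite{BBM}. The closest result on the spectral type is that of Capoferri and T\"aufer \cite{CT}. They prove localisation near band edges for spherical inclusions with random radii, assuming that the law of the radii is thin near its maximum; see \cite{FK} for band edges of general acoustic operators. For a random capacitance operator with exponentially decaying interactions, localisation near the upper band edge and at large disorder is proved in \cite{AFJQU}. Pure point spectrum at every disorder has been announced in \cite{OA} for the nearest-neighbour model on $\ZZ^2$ with uniform site distribution. That statement does not cover the present operators, and we do not use it.

Our aim is to prove localisation \emph{inside} the bands of resonances, uniformly in $\ep$. There are two main difficulties.

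The first is that a unit cube contains $\ep^{-d}$ resonators, so $\lambda$ is typically within $\ep^{-d}$ of its spectrum. There is no local spectral gap from which decay could be derived. Nor is the disorder large, since each resonator interacts with about $\ep^{-d}$ others with strength about $\ep^d$. A criterion which sums $s$-th powers of these interactions, as in \cite{AM}, meets the factor $(1-s)^{-1}\ep^{-d(1-s)}$, which is at least $\log(1/\ep)$. We exploit cancellations instead. If every resonator is given a damping $\eta=\ep^{8/5}$, the medium still homogenises. On the other hand $\eta\ll\ep^{d/2}$, so a real shift of all the resonances in a macroscopic cube by $\eta$ barely changes their joint law. A weak-type inequality for Herglotz functions connects these two facts and removes the damping.

The second difficulty occurs for $d=3$. The field of a resonating inclusion behaves like $|x|^{-1}$, and in the estimate just described every dyadic layer near the surface of a cube contributes equally. We obtain a summable bound by shifting the resonances inside and outside each layer independently.

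To state the results, put $\mu_*=\lambda-q_*$ and $\mu_j=\lambda\rho_j-q_j$. Let $I$ be a bounded open interval, and assume that
\begin{equation}\label{H1}\tag{H1}
\text{for $\lambda\in I$ the variable $\mu_0$ has a density $p_\lambda$, and }\ \sup_{\lambda\in I}\|\sqrt{p_\lambda}\|_{H^1(\RR)}<\infty .
\end{equation}
Let $\nu_n$ and $\phi_n$ be the eigenvalues and orthonormal eigenfunctions of the Dirichlet Laplacian $-\Delta_B$, and let $w_n=|\int_B\phi_n|^2$. The averaged Zhikov function is
\begin{equation}\label{beta}
\beta(\lambda)=(1-|B|)\mu_*+\lim_{\eta\downarrow0}\EE\sum_nw_n\frac{\nu_n(\mu_0+\ii\eta)}{\nu_n-\mu_0-\ii\eta},
\qquad\text{so that}\quad\Im\beta(\lambda)=\pi\sum_nw_n\nu_n^2\,p_\lambda(\nu_n).
\end{equation}
Our main result, Theorem \ref{main}, provides constants $\gamma,c>0$, depending only on $B$, with the following property. Suppose that, for some $\kappa>0$,
\begin{equation}\label{H2}\tag{H2}
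\Re\beta(\lambda)\le-\kappa^2,\qquad \Im\beta(\lambda)\le\gamma\,|\Re\beta(\lambda)|,\qquad\lambda\in I.
\end{equation}
Then, for every sufficiently small $\ep$, the operator $\LL_\ep$ is dynamically localised in $I$. Almost surely its spectrum there is pure point, and the eigenfunctions satisfy
\begin{equation}\label{rate}
\limsup_{|x|\to\infty}\ |x|^{-1}\log\|\psi\|_{L^2(x+\square)}\le-c\kappa .
\end{equation}
The case of interest is $\Im\beta>0$. By Proposition \ref{ids}, each subinterval of $I$ then carries a number of localised states \emph{per inclusion} which has a positive limit as $\ep\to0$.

In Theorem \ref{fibres} we verify \eqref{H2} for the fibres on the whole range $0<\lambda<k^2-C_0k$, and deduce directional localisation for all times. Corollary \ref{three} gives examples with $d=3$. We make no claim outside the sector in \eqref{H2}, and we do not compute $\gamma$. The geometry is periodic, so the random radii of \cite{CT} are not covered.

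Several tools are classical. The comparison of disorder with a complex shift goes back to Lloyd \cite{Ll}, and simultaneous shifts of the random variables to Wegner \cite{We}. Weak-type bounds for operator-valued Herglotz functions were brought into localisation theory in \cite{AENSS}, following Naboko. The induction on scales is of the type in \cite{FS,DK}, and at the end we use the bootstrap theorem of \cite{GK}.

Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $B$. By the \emph{data} we mean $B$, $\gamma$, and upper bounds for $1/\kappa$, for $|\lambda|$ on $I$, for $q,\rho,1/\rho$ and for the supremum in \eqref{H1}. Positive constants $C_*,c_*$ may depend on the data, and $\ep$ is always small in terms of the data. We write $\|\cdot\|_p$ for Schatten norms, and measure distances in the maximum norm.

\section{A priori estimates}\label{s2}
Until the end of Section \ref{smsa} we fix $\lambda\in I$ and assume \eqref{H1} and \eqref{H2}, with $\gamma\in(0,1)$ small in terms of $B$. Choose $g>0$ so that $g^{1/2}/\ep$ is the integer part of $|\Re\beta|^{-1/2}/\ep$. We take $g^{1/2}$ as the unit of length and keep the symbol $\ep$ for the new period. Then
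\begin{equation}\label{norm}
1/\ep\in\mathbb N,\qquad c_*\le g\le\kappa^{-2},\qquad|1+g\beta|\le2\gamma .
\end{equation}
Let $O$ be a cube made of cells. A \emph{solution in $O$} of \eqref{p} is now a function $u\in H^1(O)$ such that
\[
\hh(u,\varphi):=\int_{O\cap M}\nabla u\cdot\overline{\nabla\varphi}+g\ep^2\int_{O\cap F}\nabla u\cdot\overline{\nabla\varphi}-g\int_O\mu u\overline\varphi=0,\qquad\forall\varphi\in H^1_0(O),
\]
where $\mu=\mu_*$ in $M$ and $\mu=\mu_j$ in $B_j$. Let $H_O$ be the operator generated by $\hh$ on $H^1_0(O)$. We norm $H^{1/2}(\partial O)$ by $\|f\|_{\partial O}=\inf\{\|u\|_{H^1(O)}:u|_{\partial O}=f\}$.

Every $u\in H^1(O)$ splits as $u=h+z$, where $z\in H^1_0(O\cap F)$ and $h$ is harmonic in each inclusion. The extension and Poincar\'e inequalities on a cell give
\begin{equation}\label{ext}
\|\nabla h\|_{L^2(O)}\lesssim\|\nabla u\|_{L^2(O\cap M)},\qquad\|h\|_{H^1(O)}\lesssim\|u\|_{H^1(O)}.
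\end{equation}

\subsection{Shifts of the resonances}
\begin{proposition}\label{shift}
For $N$ indices $j$ and real numbers $|s_j|\le s$, the laws of $(\mu_j)$ and $(\mu_j+s_j)$ differ by at most $C_*s\sqrt N$ in total variation.
\end{proposition}
\begin{proof}
Let $\Psi$ be the square root of the joint density. The functions $\partial_j\Psi$ are orthogonal in $L^2(\RR^N)$ and have norms at most $C_*$. Hence $\Psi$ and its translate differ by at most $C_*s\sqrt N$ in $L^2$. Their squares differ by at most twice that in $L^1$.
\end{proof}

\begin{proposition}\label{wegner}
If $O$ consists of $N$ cells, then $\PP(\|H_O^{-1}\|\ge t)\le C_*N^{3/2}/t$ for all $t>0$. Moreover, solutions in $O$ satisfy
\begin{equation}\label{crude}
\|u\|_{H^1(O)}\le C_*\ep^{-2}\big(1+\|H_O^{-1}\|\big)\|u\|_{\partial O}.
\end{equation}
\end{proposition}
\begin{proof}
Replace each $\mu_j$ by $\mu_j+s$, $|s|\le1$. The shifted form obeys
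\begin{equation}\label{gard}
\hh[u]+C_*\|u\|_{L^2}^2\ge c_*\ep^2\|u\|_{H^1}^2 .
\end{equation}
By Neumann bracketing on the cells, the number $n(s)$ of its negative eigenvalues is at most $C_*N$.

Let $\psi=h+z$ be a normalised eigenfunction with eigenvalue $e\in[-1,1]$. Then $\|\nabla h\|_{L^2}\le C_*$ by \eqref{ext}. Since $-\ep^2\Delta z=(\mu_j+s+e/g)\psi$ in $B_j$, both $z$ and $h$ are bounded in $L^2(O\cap F)$ by $C_*\|\psi\|_{L^2(O\cap F)}$. Poincar\'e's inequality on the cells yields $1\le C_*\|\psi\|_{L^2(O\cap F)}+C_*\ep$. Therefore each analytic eigenvalue branch satisfies $e'(s)=-g\|\psi\|^2_{L^2(O\cap F)}\le-c_*$ while $|e(s)|\le1$.

For $s=2/(c_*t)\le1$, the number of eigenvalues of $H_O$ in $[-1/t,1/t]$ is thus at most $n(s)-n(-s)$. By Proposition \ref{shift} its mean is at most $C_*N^{3/2}s$. For smaller $t$ the first claim is trivial.

Finally, \eqref{gard} and the spectral theorem bound $H_O^{-1}:H^{-1}\to H^1_0$ by $C_*\ep^{-2}(1+\|H_O^{-1}\|)$. Subtracting from $u$ the minimal extension of its trace gives \eqref{crude}.
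\end{proof}

\subsection{A coercive reference problem}
For $x\in\ZZ^d$ let $Q_x=x+\square$, and let $\Lambda_\ell(x)$ be the open cube formed by the $Q_y$ with $|y-x|\le\ell$. Until the end of Section \ref{sreal} we fix
\[
\Lambda=\Lambda_\ell(x),\qquad L=2\ell+1,\qquad\Gamma_1=\partial Q_y\ \text{ with }|y-x|<\ell,\qquad\Gamma_2=\partial\Lambda .
\]
Let $X$ consist of the functions in $H^1(\Lambda)$ that are harmonic in each inclusion, and let $X_0=X\cap H^1_0(\Lambda)$. Define $\theta$ by $\theta|B|=1+g\mu_*(1-|B|)$, and introduce the non-random form
\[
\kk[h]=\int_{\Lambda\cap M}\big(|\nabla h|^2-g\mu_*|h|^2\big)+\int_{\Lambda\cap F}\big(g\ep^2|\nabla h|^2+\theta|h|^2\big).
\]
The coefficient of $|h|^2$ has mean one on each cell, so replacing it by one changes $\kk[h]$ by at most $C_*\ep\|h\|_{L^2}\|\nabla h\|_{L^2}$. With \eqref{ext}, this gives $\|h\|_{H^1}^2\lesssim\kk[h]\lesssim\|h\|_{H^1}^2$ on $X$. We use $\kk$ as the inner product of $X$.

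Let $E_1:H^{1/2}(\Gamma_1)\to X_0$ be the adjoint of the trace map from $X_0$. Let $E_2f\in X$ be the extension of $f\in H^{1/2}(\Gamma_2)$ which is orthogonal to $X_0$. Both operators have norm $\lesssim1$, and $\kk(E_if,\varphi)=0$ whenever $\varphi\in X_0$ vanishes on $\Gamma_i$. Put $\TT^0f=(E_2f)|_{\Gamma_1}$.

By a \emph{cut-off} we mean a real Lipschitz function that is constant on each inclusion. Fix rescaled copies $\psi_j\in C_0^\infty(\square_j)$ of one function, with $\psi_j=1$ on $B_j$. Any Lipschitz $\phi$ yields the cut-off $\phi+\sum_j\psi_j(\phi(\ep j)-\phi)$. It has a comparable Lipschitz constant and equals $\phi$ on every cell where $\phi$ is constant.

\begin{proposition}\label{cacc}
If the cut-off $\phi$ vanishes on $\Gamma_i$, then
\begin{equation}\label{ca}
\|\phi E_if\|_{H^1(\Lambda)}\lesssim\big\||\nabla\phi|\,E_if\big\|_{L^2(\Lambda)}.
\end{equation}
If $y=x$, then $\|\TT^0\|\lesssim e^{-c_0\ell}$ for some $c_0=c_0(B)>0$.
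\end{proposition}
\begin{proof}
For $h=E_if$ one has $\kk[\phi h]=\Re\kk(h,\phi^2h)+\int|\nabla\phi|^2|h|^2$, and the first term on the right vanishes. For a sufficiently large integer $n_0=n_0(B)$, \eqref{ca} gives $\|E_2f\|_{H^1(\Lambda_n(x))}\le\frac12\|E_2f\|_{H^1(\Lambda_{n+n_0}(x))}$ when $n+n_0\le\ell$. Iteration proves the second claim.
\end{proof}

\subsection{Estimates in boundary layers}
Let $\HH=L^2(\Lambda\cap F)$, and let $\Pi$ be the projection which averages over each inclusion. Set
\[
\delta=\tfrac1{200},\qquad D=\Pi+\ep^{-\delta}(1-\Pi),\qquad J:X\to\HH,\ \ Jh=D(h|_{\Lambda\cap F}),\qquad G=J|_{X_0},\qquad T=GG^* .
\]
The weight $D$ will ensure that only the response of an inclusion to a constant field matters. For a set $S$ of cells, $\chi_S$ denotes the projection in $\HH$ onto the corresponding inclusions.

Let $d^i_j$ be the distance from the centre of $\square_j\subset\Lambda$ to $\Gamma_i$, and define
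\[
S^i_0=\{j:d^i_j\ge\tfrac14\},\qquad S^i_m=\{j:2^{-m-2}\le d^i_j<2^{-m-1}\}\ \ (m\ge1),\qquad P^i_m=\chi_{S^i_m}JE_i .
\]
The set $S^i_m$ is empty unless $2^{-m}>\ep$. Also $S^1_m\cap S^2_n=\emptyset$ for $m,n\ge1$.

\begin{proposition}\label{schatten}
One has
\begin{gather}
\|J\|\lesssim1,\qquad\|J\|_{7/2}\lesssim L,\qquad\|\chi_jJ\|_{7/2}\lesssim\ep^{1-2\delta},\label{sa}\\
\|P^i_m\|_2\lesssim L^22^{2\delta m}\qquad(m\ge0),\label{sb}\\
\|\chi_ST\|_2+\|\chi_SP^1_0\|_2+\|\chi_SP^2_0\|_2\lesssim L^22^{-m/8}\qquad(S=S^i_m,\ m\ge1).\label{sc}
\end{gather}
\end{proposition}
\begin{proof}
Let $O\subset\Lambda$ be a cube of cells with side comparable to $r\in[\ep,1]$, or a single inclusion with $r$ comparable to $\ep$. Write $H^1_r(O)$ for $H^1(O)$ with squared norm $\|h\|_{L^2}^2+r^2\|\nabla h\|_{L^2}^2$. Since $d\le3$, the H\"older and Sobolev inequalities show that
\begin{equation}\label{s1}
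\text{the restriction }X\to H^1_r(O)\text{ has norm }\lesssim r^{1-\delta}.
\end{equation}
The embedding $H^1_r(O)\to L^2(O)$ has singular values $\lesssim n^{-1/d}$. The map $\nabla h\mapsto(1-\Pi)h$ on $O\cap F$ is a direct sum of $\lesssim(r/\ep)^d$ maps, each with $\|\cdot\|_{7/2}\lesssim\ep$. Hence
\begin{equation}\label{s3}
\|H^1_r(O)\to L^2(O)\|_{7/2}\lesssim1,\qquad\|\chi_OJ:H^1_r(O)\to\HH\|_{7/2}\lesssim1+\ep^{-\delta}(\ep/r)^{1/7}\lesssim r^{-\delta}.
\end{equation}
Taking $r=1$ and summing over unit cubes, and then taking $r=\ep$, we obtain \eqref{sa}.

\textbullet\ \emph{Proof of \eqref{sb} for $m\ge1$.} Let $r=2^{-m}$. If $r>100\ep$, cover $S^i_m$ by $\lesssim(L/r)^2$ cubes of cells $O$ with side about $r/50$. Their concentric triples $O'$ lie in $\Lambda$ and avoid $\Gamma_i$. If $r\le100\ep$, take $O=B_j$ and $O'=\square_j$ for $j\in S_m^i$. In both cases \eqref{ca} gives
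\[
\|E_if\|_{H^1_r(O)}\lesssim\|E_if\|_{L^2(O')}.
\]
By \eqref{s1} and \eqref{s3} for $O'$, the operator $E_i$, viewed as a map into $H^1_r(O)$, has $\|\cdot\|_{7/2}\lesssim r^{1-\delta}$. Composing with $\chi_OJ$ gives $\|\chi_OJE_i\|_2\lesssim r^{1-2\delta}$. Summing the squares, $\|P^i_m\|_2\lesssim Lr^{-2\delta}$.

\textbullet\ \emph{The remaining bounds.} Take a cut-off $\phi$ with $|\nabla\phi|\lesssim1$ which is one on $S^i_0$ and zero on $\Gamma_i$. Then $P^i_0=\chi_{S^i_0}J\phi E_i$, and \eqref{ca} with \eqref{s3} gives $\|\phi E_i\|_{7/2}\lesssim L$ as a map into $X$. This proves \eqref{sb} for $m=0$.

The layer $S=S^i_m$, $m\ge1$, lies within $r=2^{-m}>\ep$ of $\Gamma_i$. The one-dimensional trace inequality in the unit cubes gives $\|\chi_SJ\|^2\lesssim r+\ep^{2-2\delta}\lesssim r$. Thus
\[
\|\chi_SJ\|_{14/3}\le\|\chi_SJ\|^{1/4}\|J\|_{7/2}^{3/4}\lesssim Lr^{1/8}.
\]
As $\frac3{14}+\frac27=\frac12$, composition with $G^*$, $\phi E_1$ or $\phi E_2$ proves \eqref{sc}.
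\end{proof}

\section{Elimination of the resonant subspace}
For $\zeta\notin\{\nu_n\}$ let $v(\zeta)=\zeta+\zeta^2(-\Delta_B-\zeta)^{-1}$, transferred to $L^2(B_j)$ by scaling, and put
\[
U_j(\zeta)=D^{-1}\big(\theta+g\,v(\zeta)\big)D^{-1}.
\]
The operator $\Im v(\zeta)$ has eigenvalues $\nu_n^2|\nu_n-\zeta|^{-2}\Im\zeta$. So $\Im U_j(\zeta)$ is non-negative and injective if $\Im\zeta>0$.

Consider any bounded block-diagonal operator $U=\bigoplus_jU_j$ on $\HH$. If $K=1-G^*UG$ is invertible on $X_0$, we define the \emph{scattering operator} of $U$ by
\begin{equation}\label{tau}
\tau=U+UGK^{-1}G^*U .
\end{equation}
Direct multiplication gives
\begin{equation}\label{id}
1+T\tau=(1-TU)^{-1}=1+GK^{-1}G^*U,\qquad\tau=U(1+T\tau).
\end{equation}
Since $(1+T\tau)^*U(1+T\tau)=\tau+\tau^*T\tau$, one also has
\begin{equation}\label{opt}
\Im\tau=(1+T\tau)^*(\Im U)(1+T\tau).
\end{equation}

\begin{lemma}\label{inv}
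If all $\Im U_j$ are non-negative and one of them is injective, then $K$ is invertible.
\end{lemma}
\begin{proof}
As $G$ is compact, it suffices to show that $Kh=0$ implies $h=0$. Taking the imaginary part of $\kk(Kh,h)$ shows that $h=0$ on some $B_j$. Test the equation with a smooth function compactly supported in the connected open set $(\Lambda\cap M)\cup\overline{B_j}$, made harmonic in $B_j$. All integrals over inclusions vanish, so $-\Delta h=g\mu_*h$ weakly in that set. By analyticity $h=0$ there. Being harmonic in the other inclusions, $h$ vanishes identically.
\end{proof}

From now on, $\tau$ without further marks is the scattering operator of $U=\bigoplus_jU_j(\mu_j)$. Almost surely no $\mu_j$ belongs to $\{\nu_n\}$, and $H_\Lambda$ is invertible by Proposition \ref{wegner}. Let $\TT$ map $f\in H^{1/2}(\Gamma_2)$ to the trace on $\Gamma_1$ of the solution in $\Lambda$ with boundary value $f$.

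\begin{proposition}\label{repr}
Almost surely $\tau$ is well defined and self-adjoint, and
\[
\TT-\TT^0=(JE_1)^*\tau JE_2=\sum_{m,n\ge0}(P^1_m)^*\tau P^2_n .
\]
\end{proposition}
\begin{proof}
Write $u=h+z$. The equation for $u$, tested on $H^1_0(B_j)$, determines $z$ and gives $\mu_ju=v(\mu_j)h$ in $B_j$. Tested on $X_0$, it then reads
\[
\kk(h,\varphi)=(UJh,J\varphi),\qquad\forall\varphi\in X_0 .
\]
In particular $K$ is injective, and hence invertible, if $H_\Lambda$ is. Further, $h=E_2f+G^*UJh$. Applying $J$ and using \eqref{id} gives $UJh=\tau JE_2f$. It remains to take the trace on $\Gamma_1$, where $u=h$.
\end{proof}

\section{Asymptotic analysis at complex frequency}
Set $\eta=\ep^{8/5}$ and $\hat U_j=U_j(\mu_j+\ii\eta)$.

\begin{lemma}\label{mom}
One has $\|\EE\hat U_j\|\lesssim\gamma$, \ $\EE\|\hat U_j\|^2\le C_*\eta^{-1}$ \ and \ $\EE\|\hat U_j\|^4\le C_*\eta^{-3}$.
\end{lemma}
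\begin{proof}
By \eqref{H1}, the densities $p_\lambda$ are bounded in $C^{1/2}(\RR)$, and they are supported in a fixed interval. Their Cauchy integrals are therefore uniformly bounded and uniformly continuous in the closed upper half-plane. So $\EE v(\mu_j+\ii\eta)$ is bounded by $C_*$ and converges in norm as $\eta\downarrow0$, at a rate determined by the data. This also justifies \eqref{beta}. The block $\Pi(\EE\hat U_j)\Pi$ is the number
\[
\theta+g|B|^{-1}\EE\big(v(\mu_j+\ii\eta)1,1\big)_{L^2(B)}=|B|^{-1}(1+g\beta)+o(1),
\]
and the other blocks are at most $C_*\ep^\delta$. The first bound follows from \eqref{norm}. For the other two, integrate $\|\hat U_j\|\le C_*(1+\max_n|\nu_n-\mu_j-\ii\eta|^{-1})$ against the bounded density.
\end{proof}

For non-negative random variables we write $\xi\prec\xi'$ if there is an absolute constant $\alpha>0$ such that
\[
\PP(\xi>t\xi')\lesssim t^{-\alpha}+L^4\ep^{1/11},\qquad\forall t>0.
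\]
This relation is transitive and is preserved by a bounded number of sums and products.

We use two classes of operators with values in $\HH$.
\begin{itemize}
\item A Hilbert--Schmidt operator $Z$ is \emph{admissible} if $Z=\chi_{S_0}Z$ for a non-random set $S_0$, and $Z$ depends only on the $\mu_j$ with $j\notin S_0$. Non-random Hilbert--Schmidt operators are admissible.
\item A non-random operator $P$ is \emph{diffuse} if $\|P\|\lesssim1$ and $\|\chi_jP\|\lesssim\ep^{1-2\delta}$ for all $j$. By \eqref{sa}, $G$ and all $\chi_SP^i_m$ are diffuse. We write $\langle P\rangle=1+\|P\|_2$.
\end{itemize}
For a non-empty set $S$ of cells, let $\hat U_S$ have the blocks $\hat U_j$ for $j\in S$ and zero blocks otherwise. Let $W_S=\Im\hat U_S$, and let $\hat\tau_S$ be the scattering operator of $\hat U_S$. It exists by Lemma \ref{inv}.

\begin{proposition}\label{cplx}
If $Z$ is admissible and $P$ is diffuse and Hilbert--Schmidt, then
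\begin{align}
\|W_S^{1/2}(1+T\hat\tau_S)Z\|_2&\prec\gamma^{1/2}\|Z\|_2,\label{c1}\\
\|P^*\hat\tau_SZ\|_2+\|P^*\hat\tau_S^*Z\|_2&\prec\gamma\langle P\rangle\|Z\|_2.\label{c2}
\end{align}
\end{proposition}
\begin{proof}
\textbullet\ We first show that, outside an event of probability at most $L^4\ep^{1/11}$,
\begin{equation}\label{good}
\|G^*\hat U_SG\|\lesssim\gamma,\qquad\|W_S^{1/2}G\|\lesssim\gamma^{1/2},\qquad\|(1-G^*\hat U_SG)^{-1}\|\le2 .
\end{equation}
Let $V_j$ be the real part of $\hat U_j-\EE\hat U_j$; the imaginary part is treated in the same way. The operators $Y_j=G^*\chi_jV_j\chi_jG$, $j\in S$, are independent, centred and self-adjoint. Expanding the fourth power and using $|\tr Y_iY_jY_iY_j|\le\tr Y_i^2Y_j^2$ gives
\[
\EE\tr\Big(\sum_jY_j\Big)^4\le\sum_j\EE\tr Y_j^4+3\tr\Big(\sum_j\EE Y_j^2\Big)^2 .
\]
By \eqref{sa} and Lemma \ref{mom}, $\EE\tr Y_j^4\le C_*\ep^{8-16\delta}\eta^{-3}$ and $\sum_j\EE Y_j^2\le C_*\ep^{2-4\delta}\eta^{-1}G^*G$. There are at most $L^3\ep^{-3}$ cells, so the right-hand side is at most
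\[
C_*L^3\ep^{5-16\delta}\eta^{-3}+C_*L^4\ep^{4-8\delta}\eta^{-2}\le C_*L^4\ep^{3/25}.
\]
Markov's inequality at level $\gamma$ and the bound $\|G^*(\EE\hat U_S)G\|\lesssim\gamma$ give the first estimate in \eqref{good}. The second follows on taking imaginary parts, and the third holds because $\gamma$ is small.

\textbullet\ Next, condition on the variables on which $Z$ depends, and write $\EE'$ for the conditional mean. For any diffuse $P$, the terms $P^*\chi_j(\hat U_j-\EE\hat U_j)\chi_jZ$ are conditionally independent and centred. Hence
\[
\EE'\|P^*(\hat U_S-\EE\hat U_S)Z\|_2^2\le C_*\ep^{2-4\delta}\eta^{-1}\sum_j\|\chi_jZ\|_2^2\le\gamma^2\|Z\|_2^2,
\]
and likewise for $\hat U_S^*$. Also $\EE'\|W_S^{1/2}Z\|_2^2=\tr Z^*(\Im\EE\hat U_S)Z\lesssim\gamma\|Z\|_2^2$. Therefore
\begin{equation}\label{c3}
\|P^*\hat U_SZ\|_2+\|P^*\hat U_S^*Z\|_2\prec\gamma\|Z\|_2,\qquad\|W_S^{1/2}Z\|_2\prec\gamma^{1/2}\|Z\|_2 .
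\end{equation}

\textbullet\ On the event \eqref{good}, the formulae \eqref{tau} and \eqref{id} give
\begin{align*}
\|W_S^{1/2}(1+T\hat\tau_S)Z\|_2&\le\|W_S^{1/2}Z\|_2+2\|W_S^{1/2}G\|\,\|G^*\hat U_SZ\|_2,\\
\|P^*\hat\tau_SZ\|_2&\le\|P^*\hat U_SZ\|_2+2\|G^*\hat U_S^*P\|_2\|G^*\hat U_SZ\|_2,
\end{align*}
and similarly for $\hat\tau_S^*$. Now apply \eqref{c3}, noting that $G$ is diffuse and $P$ is admissible.
\end{proof}

\section{Reduction to real frequency}\label{sreal}
The purpose of this section is the following estimate, in which no damping remains.

\begin{theorem}\label{real}
There is an absolute constant $\alpha\in(0,1)$ such that, for all $t\ge1$,
\begin{align}
\PP\big(\|\TT-\TT^0\|>t\gamma L^8\big)&\lesssim t^{-\alpha}+L^4\ep^{1/12},\label{r1}\\
\PP\big(\|\TT\|>t\big)&\lesssim L^5t^{-\alpha}.\label{r2}
\end{align}
\end{theorem}
We deduce it from the next proposition, which is proved at the end of the section.

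\begin{proposition}\label{key}
Let $P_1,P_2$ be diffuse and Hilbert--Schmidt. Then
\begin{equation}\label{k1}
\|P_1^*\tau P_2\|_2\prec\gamma\|P_1\|_2\langle P_2\rangle .
\end{equation}
Suppose also that $P_1=\chi_SP_1$ and $\chi_SP_2=0$ for a non-random set $S$, and let $\vartheta=\|\chi_ST\|_2$. Then
\begin{equation}\label{k2}
\|P_1^*\tau P_2\|_2\prec\gamma\,\vartheta(1+\vartheta)\langle P_1\rangle\langle P_2\rangle .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{real}]
We claim that
\begin{equation}\label{mn}
\|(P^1_m)^*\tau P^2_n\|_2\prec\gamma L^82^{-\max(m,n)/10}.
\end{equation}
As $\tau$ is self-adjoint and Proposition \ref{schatten} is symmetric in $i$, we may take $m\ge n$. The case $m=0$ follows from \eqref{k1} and \eqref{sb}. For $m\ge1$ put $S=S^1_m$ and split $P^2_n=\chi_SP^2_n+(1-\chi_S)P^2_n$. The first part vanishes unless $n=0$, in which case we use \eqref{k1} with $P_1=\chi_SP^2_0$ and $P_2=P^1_m$. For the second part we use \eqref{k2}. By \eqref{sb} and \eqref{sc}, both contributions are $\prec\gamma L^82^{-m/8+4\delta m}$. This proves \eqref{mn}.

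Apply \eqref{mn} with $t$ replaced by a small multiple of $t2^{\max(m,n)/20}$, and sum over the $\lesssim\log^2(1/\ep)$ non-zero terms in Proposition \ref{repr}. This gives \eqref{r1}.

We may assume $\alpha\le1/168$. If $t\le\ep^{-14}$, then $\ep^{1/12}\le t^{-\alpha}$, and \eqref{r2} follows from \eqref{r1} and $\|\TT^0\|\lesssim1$. If $t>\ep^{-14}$, Proposition \ref{wegner} gives
\[
\PP(\|\TT\|>t)\le C_*\ep^{-2}(L/\ep)^{9/2}t^{-1}\le L^5\ep^{-7}t^{-1}\le L^5t^{-1/2}.\qedhere
\]
\end{proof}

The next lemma is a local form of the weak-type bound used in \cite{AENSS}.

\begin{lemma}\label{herg}
Let $\Phi$ be an analytic function on the upper half-plane whose values are bounded operators on $\HH$ with $\Im\Phi\ge0$. Assume that it extends continuously to almost every real point. Let $Z_1,Z_2$ be Hilbert--Schmidt and $e_i=\tr Z_i^*\Im\Phi(\ii\eta)Z_i$. If $s$ is uniformly distributed on $[-\eta,\eta]$, then
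\[
\PP\big(\|Z_1^*(\Phi(s)-\Phi(\ii\eta))Z_2\|_2>t\sqrt{e_1e_2}\big)\lesssim1/t,\qquad t>0.
\]
\end{lemma}
\begin{proof}
For $a>0$ let $Z(f_1,f_2)=aZ_1f_1+a^{-1}Z_2f_2$. Then $Z_1^*\Phi Z_2$ is a block of $\Psi=Z^*\Phi Z$. Map the half-plane to the unit disc, sending $\ii\eta$ to $0$. On any circle about $0$, the mean of $\|\Im\Psi\|_2$ is at most the mean of $\tr\Im\Psi$, which equals $a^2e_1+a^{-2}e_2$.

Up to sign, $\Re\Psi-\Re\Psi(0)$ is the conjugate function of $\Im\Psi$. Kolmogorov's weak-type $(1,1)$ inequality holds for functions with values in a Hilbert space \cite[Chapter II, \S5]{St}. So the set where $\|\Psi-\Psi(0)\|_2>t'$ has normalised measure $\lesssim(a^2e_1+a^{-2}e_2)/t'$. By Fatou's lemma this persists on the unit circle. Harmonic measure at $\ii\eta$ dominates $ds/(2\pi\eta)$ on $[-\eta,\eta]$, and it remains to optimise in $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
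Let $S'$ be the complement of a set $S$ of cells. Write $\tau(z,z')$ for the scattering operator obtained by adding $z$ to the $\mu_j$ in $S$ and $z'$ to those in $S'$. Let $s,s'$ be uniform on $[-\eta,\eta]$ and independent of each other and of the medium. By Proposition \ref{shift}, the laws of $\tau(s,s')$ and $\tau$ differ by at most
\[
C_*\eta(L/\ep)^{3/2}=C_*L^{3/2}\ep^{1/10}\le L^4\ep^{1/11}.
\]
It is therefore enough to prove both bounds for $\tau(s,s')$.

By Lemma \ref{inv} and \eqref{opt}, the functions $\tau(\ii\eta,\cdot)$ and, for $S\ne\emptyset$, $\tau(\cdot,s')$ are almost surely analytic in the upper half-plane with non-negative imaginary part. By the analytic Fredholm theorem they continue analytically to all but countably many real points. Thus Lemma \ref{herg} applies to both.

\textbullet\ \emph{Removing the damping in $S'$.} Put $\tilde\tau=\tau(\ii\eta,s')$. We apply Lemma \ref{herg} to $\tau(\ii\eta,\cdot)$, conditionally on the medium. Its value at $\ii\eta$ is the operator of Proposition \ref{cplx} for the set of all cells. This value is bounded by \eqref{c2}, and the traces $e_i$ are bounded by \eqref{opt} and \eqref{c1}. We obtain
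\begin{equation}\label{t1}
\|Z^*\tilde\tau P\|_2\prec\gamma\|Z\|_2\langle P\rangle
\end{equation}
for admissible $Z$ and diffuse Hilbert--Schmidt $P$. The case $S=\emptyset$ is \eqref{k1}.

\textbullet\ \emph{Removing the damping in $S$.} Now let $S\neq\emptyset$ be as in \eqref{k2}, and put $Y=1+T\tilde\tau$. Apply Lemma \ref{herg} to $\tau(\cdot,s')$, conditionally on the medium and on $s'$. By \eqref{opt},
\begin{equation}\label{t2}
\|P_1^*\tau(s,s')P_2\|_2\prec\|P_1^*\tilde\tau P_2\|_2+\|W_S^{1/2}YP_1\|_2\,\|W_S^{1/2}YP_2\|_2 .
\end{equation}
From \eqref{id}, $\chi_S\tilde\tau=\hat U_SY$. Hence $Y=1+T\hat U_SY+T\chi_{S'}\tilde\tau$, and so
\[
Y=(1+T\hat\tau_S)(1+T\chi_{S'}\tilde\tau),\qquad\chi_S\tilde\tau=\hat\tau_S(1+T\chi_{S'}\tilde\tau).
\]
Both $\hat\tau_S$ and $W_S^{1/2}(1+T\hat\tau_S)$ vanish on the range of $\chi_{S'}$. Define
\[
Z_1^*=W_S^{1/2}(1+T\hat\tau_S)\chi_ST\chi_{S'},\qquad Z_2^*=P_1^*\hat\tau_S\chi_ST\chi_{S'} .
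\]
Since $P_1=\chi_SP_1$ and $\chi_SP_2=0$, it follows that
\begin{gather*}
P_1^*\tilde\tau P_2=Z_2^*\tilde\tau P_2,\qquad W_S^{1/2}YP_2=Z_1^*\tilde\tau P_2,\\
W_S^{1/2}YP_1=W_S^{1/2}(1+T\hat\tau_S)P_1+Z_1^*\tilde\tau P_1 .
\end{gather*}
The operators $Z_i=\chi_{S'}Z_i$ depend only on the $\mu_j$ in $S$, so they are admissible. Proposition \ref{cplx}, applied to the non-random operator $\chi_ST\chi_{S'}$, gives $\|Z_1\|_2\prec\vartheta$ and $\|Z_2\|_2\prec\vartheta\langle P_1\rangle$. By \eqref{t1} and \eqref{c1}, the right-hand side of \eqref{t2} is then
\[
\prec\gamma\vartheta\langle P_1\rangle\langle P_2\rangle+(1+\vartheta)\langle P_1\rangle\cdot\gamma\vartheta\langle P_2\rangle,
\]
which proves \eqref{k2}.
\end{proof}

\section{Spectral analysis}
\subsection{Induction on scales}\label{smsa}
Write $[u]_y=\|u\|_{\partial Q_y}$. For $|y-x|\le\ell$, let $\Theta_\ell(x,y)$ be the least constant such that
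\[
[u]_y\le\Theta_\ell(x,y)\max_{|y'-x|=\ell}[u]_{y'}
\]
for all solutions $u$ in $\Lambda_\ell(x)$. It depends only on the $\mu_j$ in that cube, and is at most one if $|y-x|=\ell$. The minimal extensions of the traces $u|_{\partial Q_{y'}}$, $|y'-x|=\ell$, glue to an $H^1$ function on the outer shell of $\Lambda_\ell(x)$. Cutting this function off towards the interior shows that $\|u\|_{\partial\Lambda_\ell(x)}\lesssim\ell\max[u]_{y'}$. So $\Theta_\ell(x,y)\lesssim\ell\|\TT\|$ for $|y-x|<\ell$, and \eqref{r2} gives
\begin{equation}\label{W}
\PP\big(\Theta_\ell(x,y)>t\big)\lesssim\ell^6t^{-\alpha},\qquad t\ge1 .
\end{equation}

\begin{proposition}\label{msa}
There are $\gamma,m>0$ and $\ell_0\in\mathbb N$, depending only on $B$, such that, with $\ell_{n+1}=\lceil\ell_n^{3/2}\rceil$,
\[
\PP\big(\Theta_{\ell_n}(x,x)>e^{-m\ell_n}\big)\le\ell_n^{-60},\qquad n\ge0,\ x\in\ZZ^d,
\]
provided $\ep$ is small in terms of the data.
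\end{proposition}
\begin{proof}
Let $\sigma=70/\alpha$, $m_0=c_0/2$ and
\[
m_{n+1}=m_n(1-10\ell_n/\ell_{n+1})-\sigma\ell_{n+1}^{-1}\log\ell_{n+1}.
\]
For large $\ell_0$ all $m_n$ exceed $m:=m_0/2$. We prove the estimate with $m_n$ in place of $m$.

\textbullet\ \emph{The inductive step.} Let $\ell=\ell_n$ and $R=\ell_{n+1}$. Call $x$ bad if $\Theta_\ell(x,x)>e^{-m_n\ell}$, and good otherwise. Consider the event that any two bad points of $\{|x|\le R\}$ are within $2\ell$ of each other, and that
\[
\Theta_{2\ell+1}(x,x)\le R^\sigma,\qquad\Theta_R(0,x)\le R^\sigma\qquad\text{for all }|x|\le R .
\]
By independence and \eqref{W}, its complement has probability $\lesssim R^6\ell^{-120}+R^{9-70}$. This is at most $R^{-60}$ for large $\ell_0$.

On this event let $u$ be a solution in $\Lambda_R(0)$, and let $|x|\le R-3\ell-1$. If $x$ is good, then $[u]_x\le e^{-m_n\ell}[u]_{x'}$ for some $x'$ with $|x'-x|=\ell$. If $x$ is bad, all points at distance $2\ell+1$ from it are good. Then
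\[
[u]_x\le R^\sigma e^{-m_n\ell}[u]_{x'}\le\tfrac12[u]_{x'}
\]
for some $x'$ with $|x'-x|\le3\ell+1$.

Iterate the step $x\mapsto x'$ from $0$. If the path never leaves $\{|x|\le R-3\ell-1\}$, then $[u]_0=0$. Otherwise stop when it does. From the start of the first bad step to the end of the last, the path is displaced by at most $5\ell+1$. Hence the good steps have total length at least $R-10\ell$. Using the bound on $\Theta_R(0,\cdot)$ at the final point, we obtain $\Theta_R(0,0)\le R^\sigma e^{-m_n(R-10\ell)}=e^{-m_{n+1}R}$.

\textbullet\ \emph{The initial scale.} The conditions imposed on $\ell_0$ so far do not involve $\gamma$. By Proposition \ref{cacc} and \eqref{r1},
\[
\Theta_{\ell_0}(x,x)\lesssim\ell_0e^{-c_0\ell_0}+t\gamma\ell_0^9
\]
outside an event of probability $\lesssim t^{-\alpha}+\ell_0^4\ep^{1/12}$. Choose, in this order, $\ell_0$ large, $t$ large, $\gamma$ small and $\ep$ small.
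\end{proof}

\subsection{Localisation}
We now fix $\gamma$ as in Proposition \ref{msa}, and let $\ep$ denote the original period again.

\begin{theorem}\label{main}
There are $\gamma,c>0$, depending only on $B$, with the following property. If \eqref{H1} and \eqref{H2} hold, then there is $\ep_0>0$, depending only on the data, such that for every $0<\ep<\ep_0$:
\begin{enumerate}
\item[(i)] Almost surely $\LL_\ep$ has no continuous spectrum in $I$, and every eigenfunction with eigenvalue in $I$ satisfies \eqref{rate}.
\item[(ii)] For each compact interval $I'\subset I$ and $0<\zeta<1$ there is a constant $C$, which may depend on $\ep$, such that
\[
\EE\sup_{|f|\le1}\big\|1_{\square_j}(f1_{I'})(\LL_\ep)1_{\square_l}\big\|_2^2\le Ce^{-|j-l|^\zeta},\qquad j,l\in\ZZ^d,
\]
where the supremum is over Borel functions.
\end{enumerate}
\end{theorem}
\begin{proof}
In this proof $\ep$ is fixed and lengths are measured in periods. For $R\in6\mathbb N$ and $x\in\ZZ^d$, let $O_R(x)$ be the cube with side $R$ and centre $x$. Let $\Res(\lambda)$ be the resolvent of the Dirichlet restriction of $\LL_\ep$ to it. Let $\chi^{\rm in}$ be the indicator of the concentric cube of side $R/3$, and $\chi^{\rm out}$ that of the belt of points of the cube at distance between $\frac12$ and $\frac32$ from its boundary.

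\textbullet\ \emph{Decay of the resolvent.} We claim that, for $R$ large uniformly in $\lambda\in I$, with probability at least $1-R^{-20}$,
\begin{equation}\label{green}
\|\Res(\lambda)\|\le R^{30},\qquad\|\chi^{\rm out}\Res(\lambda)\chi^{\rm in}\|\le e^{-m\kappa\ep R/5}.
\end{equation}
In the units of Section \ref{s2}, the cube $O=O_R(x)$ has side $R'\ge\kappa\ep R$, and $\Res(\lambda)=g\rho^{1/2}H_O^{-1}\rho^{1/2}$. Choose $\ell=\ell_n\in[R^{1/2},2R^{3/4}]$. By Propositions \ref{wegner} and \ref{msa}, with the stated probability,
\[
\|H_O^{-1}\|\le R^{29},\qquad\|H_{Q_y}^{-1}\|\le R^{29},\qquad\Theta_\ell(y,y)\le e^{-m\ell}\qquad\text{for all }Q_y\subset O .
\]
Let $u=H_O^{-1}\chi^{\rm out}f$. By \eqref{gard}, $\|u\|_{H^1}\le C_\ep R^{29}\|f\|_{L^2}$. From any $Q_y$ meeting the inner cube one can make $\lceil R'/(4\ell)\rceil$ steps of length $\ell$ without reaching the belt. Hence $[u]_y\le e^{-mR'/4}\|u\|_{H^1}$. Applying \eqref{crude} in these $Q_y$, summing and taking adjoints proves \eqref{green}.

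\textbullet\ \emph{The bootstrap theorem.} We use the following result of Germinet and Klein \cite{GK}; see also \cite[Sections 4--6]{Kl}. Suppose that an ergodic operator has, on an open interval $I$, the properties called there IAD, NE, W (with volume exponent $b$), SLI, EDI and SGEE. Suppose that for some $b'>bd$ and each $\lambda\in I$,
\[
\PP\big(\|\chi^{\rm out}\Res(\lambda)\chi^{\rm in}\|\le R^{-b'}\big)\to1\qquad\text{as }R\to\infty .
\]
Then (ii) holds, and almost surely the spectrum in $I$ is pure point with exponentially decaying eigenfunctions.

The last hypothesis follows from \eqref{green}. The restrictions to disjoint cubes are independent, which is IAD. By bracketing they have at most $CR^d$ eigenvalues in $I$, which is NE. Property W is the bound $\PP(\|\Res(\lambda)\|\ge t)\le CR^{bd}/t$, and Proposition \ref{wegner} gives it with $b=3/2$.

Properties SLI and EDI are the geometric resolvent inequality for nested cubes and its counterpart
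\begin{equation}\label{edi}
\|\chi_x\psi\|\le C_\ep\|\chi^{\rm out}\Res(\lambda)\chi_x\|\,\|\chi^{\rm out}\psi\|
\end{equation}
for generalised eigenfunctions, where $\chi_x$ is the indicator of the unit cube centred at $x$. The middle surface of the belt consists of cell faces. One can therefore cut off with a smooth function whose gradient is supported in the belt and in $M$. There $\LL_\ep$ has constant coefficients, so the commutator identity and the interior gradient estimate give SLI and EDI exactly as for Schr\"odinger operators.

For SGEE we use the Gaussian upper bound for the heat kernel \cite{Da}. It shows that $e^{-t\LL_\ep}$ is a strongly continuous semigroup in polynomially weighted $L^2$ spaces. The domain of its generator in such a space is dense there and invariant, hence a core for $\LL_\ep$. It also bounds the trace of $(1+|x|)^{-d}e^{-\LL_\ep}(1+|x|)^{-d}$ by a non-random constant. These are the requirements of SGEE.

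\textbullet\ \emph{The rate of decay.} It remains to obtain a rate independent of $\ep$. For $R\in6\mathbb N$ put $r=6\lceil\sqrt R\rceil$. The cubes $O_r(x)$ with $R\le|x|\le5R$ are disjoint from $O_R(0)$. By independence, the probability that one of them violates \eqref{green} at some Dirichlet eigenvalue of $O_R(0)$ in $I$ is at most $CR^6r^{-20}\le CR^{-4}$. Almost surely this happens for only finitely many $R$.

Let $\psi$ be an eigenfunction with eigenvalue $\lambda\in I$. As $\psi$ decays exponentially, cutting it off shows that $O_R(0)$ has an eigenvalue within $e^{-m'R}$ of $\lambda$, for some $m'>0$ and all large $R$. Since $r/R\to0$, the resolvent identity shows that the cubes $O_r(x)$ above satisfy \eqref{green} at $\lambda$, up to a factor $2$. For $2R\le|x|\le2R+12$ we may iterate \eqref{edi} $\lfloor R/r\rfloor$ times. For large $R$ this gives
\[
\|\chi_x\psi\|\le\big(C_\ep r^de^{-m\kappa\ep r/5}\big)^{\lfloor R/r\rfloor}\|\psi\|\le e^{-m\kappa\ep|x|/11}\|\psi\| .
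\]
In the original variables this is \eqref{rate}, with $c=m/11$.
\end{proof}

\subsection{The number of localised states}
Let $n_\ep(\lambda)$ be the integrated density of states per cell. This is the almost sure limit, over growing cubes of $N$ cells, of $N^{-1}$ times the number of Dirichlet eigenvalues not exceeding $\lambda$.

\begin{proposition}\label{ids}
If $\lambda\rho_0-q_0$ has a density, then
\[
\lim_{\ep\to0}n_\ep(\lambda)=\sum_n\PP(\lambda\rho_0-q_0>\nu_n).
\]
Under \eqref{H1}, this limit is strictly increasing on any subinterval of $I$ where $\Im\beta>0$.
\end{proposition}
\begin{proof}
Trial functions supported in the inclusions and the law of large numbers give the lower bound. For $t>0$ and $u=h+z\in H^1_0(O)$, \eqref{ext} gives
\[
\int_O\big(A_\ep|\nabla u|^2-\mu|u|^2\big)\ge\int_O\big(c|\nabla h|^2-C_t|h|^2\big)+\sum_j\int_{B_j}\big(\ep^2|\nabla z|^2-(\mu_j+t)|z|^2\big).
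\]
The first form on the right has at most $C_t'|O|=C_t'\ep^dN$ non-positive eigenvalues. Thus $n_\ep(\lambda)\le C_t'\ep^d+\sum_n\PP(\mu_0+t\ge\nu_n)$. Let $\ep\to0$ and then $t\to0$. For the last statement, note that $\Im\beta(\lambda)>0$ forces $p_\lambda(\nu_n)>0$ for some $n$, and that $\rho_0$ is bounded away from zero.
\end{proof}

\section{Application to fibres and particles}
\subsection{Directional localisation}
Let $B\subset\RR^2$. Let the $a_j$ be independent and bounded, with a common density whose square root is in $H^1(\RR)$, and with $a_j\ge a_-$ for some $a_-\in(0,1]$. Let $\mathbb L_\ep=-\operatorname{div}\mathbb A_\ep\nabla$ in $L^2(\RR^3)$, where $\mathbb A_\ep$ is the identity in $M\times\RR$ and $\operatorname{diag}(\ep^2,\ep^2,a_j)$ in $B_j\times\RR$. The Fourier transform in $x_3$ decomposes $\mathbb L_\ep$ into the operators $\LL_\ep(k)$ given by \eqref{fib}. We write $x=(x',x_3)$.

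\begin{theorem}\label{fibres}
There are $c=c(B)>0$ and $C_0\ge1$, depending only on $B$ and the law of $a_0$, such that for every $k_1>C_0$ and all sufficiently small $\ep$ the following hold.
\begin{enumerate}
\item[(i)] For each $k\in(C_0,k_1]$, the operator $\LL_\ep(k)$ is spectrally and dynamically localised, as in Theorem \ref{main}, on $I_k=(0,k^2-C_0k)$. An eigenfunction with eigenvalue $\lambda\in I_k$ decays at rate at least $c\sqrt{k^2-\lambda}$.
\item[(ii)] Let $\mathcal G$ consist of those $f\in L^2(\RR^3)$ whose transform $\hat f(k)$ lies in the spectral subspace of $\LL_\ep(k)$ for $I_k$ when $k\in(C_0,k_1]$, and vanishes for other $k$. Almost surely, for all $f\in\mathcal G$, the wave $u(t)=\exp(-\ii t\,\mathbb L_\ep^{1/2})f$ satisfies
\[
\lim_{R\to\infty}\ \sup_{t\in\RR}\int_{|x'|>R}|u(t)|^2=0 .
\]
If also $x_3f\in L^2(\RR^3)$, then $\displaystyle\frac d{dt}\int_{\RR^3}x_3|u(t)|^2\ge a_-\|f\|_{L^2}^2$.
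\end{enumerate}
\end{theorem}
\begin{proof}
\textbullet\ Let $k\ge1$ and $0<\lambda<k^2$. The variable $\xi=\mu_0/k^2=\lambda/k^2-a_0$ is uniformly bounded, and the Cauchy integral of its density is bounded uniformly in $\lambda$ and $k$. With $t=\nu_n/k^2$, the $n$-th term in \eqref{beta} is the mean of
\[
w_nk^2\frac{t\xi}{t-\xi}=w_nk^2\Big(-t+\frac{t^2}{t-\xi}\Big),
\]
taken at $\xi+\ii0$. Use the right-hand expression for $t\le1+2\sup|\xi|$ and the left-hand one otherwise. The mean is then at most $Cw_n\min(\nu_n,k^2)$ in modulus. Expanding $1=\phi+(1-\phi)$ in the basis $\phi_n$, with $\phi=\min(1,k\operatorname{dist}(\cdot,\partial B))$, gives
\[
\sum_nw_n\min(\nu_n,k^2)\le2\|\nabla\phi\|_{L^2(B)}^2+2k^2\|1-\phi\|_{L^2(B)}^2\lesssim k .
\]
Hence $|\beta(\lambda)+(1-|B|)(k^2-\lambda)|\le C_1k$. Take $C_0\ge2C_1/(\gamma(1-|B|))$. For every $\lambda'\le k^2-C_0k$, condition \eqref{H2} holds on $(0,\lambda')$ with $\kappa^2=\frac12(1-|B|)(k^2-\lambda')$. Condition \eqref{H1} is clear, and the data are uniform in $\lambda'$ and in $k\in(C_0,k_1]$. Theorem \ref{main}, applied for rational $\lambda'$, proves (i).

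\textbullet\ By Fubini's theorem, almost surely $\LL_\ep(k)$ has pure point spectrum in $I_k$ for almost every $k\in(C_0,k_1]$. For such $k$ the orbit $\{\hat u(t,k):t\in\RR\}$ is precompact in $L^2(\RR^2)$. Its mass outside $|x'|\le R$ therefore tends to zero uniformly in $t$. Dominated convergence in $k$ gives the first part of (ii).

\textbullet\ Write $\LL=\LL_\ep(k)$. Its derivative in $k$ is bounded and is at least $2ka_-$. Therefore
\[
\partial_k\LL^{1/2}=\frac2\pi\int_0^\infty s^2(\LL+s^2)^{-1}(\partial_k\LL)(\LL+s^2)^{-1}\,ds\ \ge\ ka_-\LL^{-1/2},
\]
and this operator is bounded because $\LL\ge k^2a_-$. Since $x_3$ acts as $\ii\partial_k$, Duhamel's formula gives
\[
\frac d{dt}\int x_3|u|^2=\int\big((\partial_k\LL^{1/2})\hat u,\hat u\big)\,dk .
\]
On the spectral subspace for $I_k$ one has $\LL\le k^2$, which completes the proof.
\end{proof}

Suppose that $a_0<1$ with positive probability. By Proposition \ref{ids} and Weyl's law for $B$, the limit as $\ep\to0$ of the number of states per fibre in $I_k$ is asymptotic to $(4\pi)^{-1}|B|k^2\,\EE(1-a_0)_+$ as $k\to\infty$. The same holds with $(0,k^2)$ in place of $I_k$. Theorem \ref{fibres} thus covers asymptotically all the modes whose axial phase speed is below the wave speed of the matrix.

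\subsection{Particles in three dimensions}
Let $d=3$ and $q=0$. Call a law \emph{regular} if it is compactly supported in $(0,\infty)$ and has a density with square root in $H^1(\RR)$. If $\rho_0$ has a regular law, then \eqref{H1} holds whenever $\inf I>0$.

\begin{corollary}\label{three}
\begin{enumerate}
\item[(i)] Let $\rho_0$ have a regular law whose density is positive exactly on $(1-\sigma,1+\sigma)$, with $\sigma$ small in terms of $B$. Then Theorem \ref{main} applies on an interval $I$, independent of $\ep$, on which $\Im\beta>0$.
\item[(ii)] Let $\inf I>0$. Consider a regular law for which $\beta$ is real and negative on $\overline I$, and mix it with any other regular law in the proportions $1-t$ and $t$. There is $t_0>0$, independent of $\ep$, such that Theorem \ref{main} applies on $I$ for $0<t<t_0$. If the second density is positive on $\{\nu_1/\lambda:\lambda\in I\}$, then $\Im\beta>0$ on all of $I$.
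\end{enumerate}
\end{corollary}
\begin{proof}
Recall that $\nu_1$ is simple and $w_1>0$. At $\lambda_+=\nu_1/(1-\sigma)$ one has $0\le\mu_0-\nu_1\le2\sigma\lambda_+$. For small $\sigma$, all terms of \eqref{beta} are then real. The term $n=1$ is at most $-w_1\nu_1^2/(2\sigma\lambda_+)$, while the sum of the others stays bounded. So $\beta(\lambda_+)<0$. Since $p_\lambda$ depends continuously on $\lambda$ in $H^1(\RR)$, $\beta$ is continuous, and \eqref{H2} holds near $\lambda_+$. Just below $\lambda_+$ one has $p_\lambda(\nu_1)>0$, which proves (i). Just above $\lambda_+$ the function $\beta$ is real and negative, so the hypothesis of (ii) can be met.

For (ii), a mixture of regular laws is regular, and $\beta$ is affine in the law. It therefore changes by $O(t)$ uniformly on $I$, and \eqref{H2} persists for small $t$. The last statement follows from \eqref{beta}.
\end{proof}

In the last case the added inclusions fill all of $I$ with a density of states of order $\ep^{-3}$. All these states are localised, at a rate that does not depend on $\ep$.

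\end{document}
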